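\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bb}{\mathbb}
\newcommand{\refl}{\mathrm{Refl}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\uDSR}{\mathsf{uDSR}}
\newcommand{\sDSR}{\mathsf{sDSR}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}

\title{Short proofs for diagonal stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs and Lambie-Hanson separated three diagonal stationary reflection
principles from each other and from simultaneous reflection, and showed that
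the middle one refutes $\square(\lambda,{<}\kappa)$. We give short proofs of
these results. The separations all come from one forcing construction, and the
theorem on squares from a count of splitting points. The same count shows that,
for uncountable $\kappa$, simultaneous reflection already refutes
$\square(\lambda,{<}\kappa)$, which leads to an answer to one of their questions.
\end{abstract}
\maketitle

\section{Introduction}

Stationary reflection principles can be compared by asking which of them imply
which others, and which square principles they rule out. Fuchs and
Lambie-Hanson \cite{FLH} studied both problems for the diagonal principles, and
the purpose of this article is to simplify the proofs of their main results. We
first recall the notions involved. Throughout, $\lambda$ is a regular
uncountable cardinal. The sets $S^\lambda_\omega$, $S^\lambda_{>\omega}$ and
$S^\lambda_{\geq\kappa}$ consist of the limit ordinals below $\lambda$ of the
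indicated cofinalities, and $\lim(C)$ consists of the limit points of $C$ that
are less than $\sup(C)$.

\begin{definition}
A set $T\subseteq\lambda$ \emph{reflects at} $\gamma\in S^\lambda_{>\omega}$ if
$T\cap\gamma$ is stationary in $\gamma$. Let $S\subseteq\lambda$ be stationary
and let $\kappa>1$ be a cardinal.
\begin{enumerate}
\item $\refl({<}\kappa,S)$ says that any fewer than $\kappa$ stationary subsets
of $S$ reflect at a common point.
\item $\DSR({<}\kappa,S)$ says that, given stationary sets
$T_{\alpha,i}\subseteq S$ for $\alpha<\lambda$ and $i<j_\alpha<\kappa$, one can
find $\gamma\in S^\lambda_{>\omega}$ and a club $F\subseteq\gamma$ such that
$T_{\alpha,i}$ reflects at $\gamma$ whenever $\alpha\in F$ and $i<j_\alpha$. We
call $\langle T_{\alpha,i}\mid i<j_\alpha\rangle$ \emph{row $\alpha$} of the
given matrix.
\item $\sDSR({<}\kappa,S)$ and $\uDSR({<}\kappa,S)$ ask only that $F$ be
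stationary, respectively unbounded, in $\gamma$.
\end{enumerate}
The parameter $\kappa$ in place of ${<}\kappa$ means ``at most $\kappa$''. A
starred principle, such as $\DSR^*({<}\kappa,S)$, says that the principle holds
in $V$ and in all extensions by $\lambda$-directed closed posets of size
$\lambda$.
\end{definition}

\begin{definition}
A \emph{$\square(\lambda,{<}\kappa)$-sequence} assigns to each limit ordinal
$\alpha<\lambda$ a nonempty set $\calC_\alpha$ of fewer than $\kappa$ clubs of
$\alpha$, in such a way that
\begin{enumerate}
\item $C\cap\beta\in\calC_\beta$ whenever $C\in\calC_\alpha$ and
$\beta\in\lim(C)$;
\item there is no \emph{thread}, that is, no club $D\subseteq\lambda$ with
$D\cap\beta\in\calC_\beta$ for all $\beta\in\lim(D)$.
\end{enumerate}
The principle $\square(\lambda,{<}\kappa)$ says that such a sequence exists.
\end{definition}

Hayut and Lambie-Hanson proved that $\refl({<}\kappa,S)$ refutes
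$\square(\lambda,{<}\kappa)$ when $S\subseteq S^\lambda_{\geq\kappa}$
\cite[Thm.~2.13]{HLH}. Fuchs \cite{Fuchs} introduced $\DSR$, a relative of a
principle of Larson \cite{Larson}, and obtained the same conclusion from it for
arbitrary $S$. The first main result of \cite{FLH} weakens his hypothesis.

\begin{theorem}[{\cite[Thm.~2.1]{FLH}}]\label{thm:square}
If $1<\kappa<\lambda$ and $\sDSR({<}\kappa,S)$ holds for some stationary
$S\subseteq\lambda$, then $\square(\lambda,{<}\kappa)$ fails.
\end{theorem}

The second, which gives that paper its title, is that none of the evident
implications
\[
\DSR({<}\kappa,S)\Rightarrow\sDSR({<}\kappa,S)\Rightarrow\uDSR({<}\kappa,S)
\Rightarrow\refl({<}\kappa,S)
\]
reverses in general.

\begin{theorem}[{\cite[Thms.~3.10, 3.15, 3.21 and 3.19]{FLH}}]\label{thm:sep}
Let $\lambda=\lambda^{<\lambda}\geq\aleph_2$ and $S=S^\lambda_\omega$.
\begin{enumerate}
\item If $1<\kappa\leq\lambda$ and $\refl^*({<}\kappa,S)$ holds, then some
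cofinality-preserving extension satisfies
$\refl({<}\kappa,S)+\neg\uDSR(1,S)$.
\item If $1<\kappa<\lambda$ and $\uDSR^*({<}\kappa,S)$ holds, then some
cofinality-preserving extension satisfies
$\uDSR({<}\kappa,S)+\neg\sDSR(1,S)$.
\item If $\omega\leq\kappa<\lambda$ and $\DSR^*({<}\kappa,S\cup\Sigma)$ holds
for a stationary $\Sigma\subseteq S^\lambda_{\geq\kappa}$, then some
cofinality-preserving extension satisfies
$\sDSR({<}\kappa,S)+\neg\DSR(1,S)$.
\item If $1<\kappa<\lambda$, and $\DSR^*({<}\kappa,S)$ holds for $\kappa$
infinite or $\DSR^*(\kappa,S)$ holds for $\kappa$ finite, then some
cofinality-preserving extension satisfies
$\sDSR({<}\kappa,S)+\neg\refl(\kappa,S)$.
\end{enumerate}
\end{theorem}

The hypotheses are obtained from large cardinals in \cite[\S3.1]{FLH}. For
recent work on these principles, see Fuchs and Sakai \cite{FS}.

Section \ref{sec:Implications} contains the proof of Theorem \ref{thm:square}.
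We reflect the same sets as \cite[Thm.~2.18]{HLH} and \cite{FLH}. Those papers
show that the sets are stationary by bounding the antichains of a tree and
invoking Kurepa's theorem on narrow trees. A direct count replaces both steps.
As a by-product, we show that for uncountable $\kappa$ the restriction
$S\subseteq S^\lambda_{\geq\kappa}$ in the theorem of Hayut and Lambie-Hanson is
unnecessary, and we answer \cite[Question 6.2]{FLH}.

In Section \ref{sec:Separations}, we prove Theorem \ref{thm:sep}. As in
\cite{FLH}, we use Kunen's method \cite{Kunen} of adding a counterexample by a
poset that a second forcing completes to a closed one. In \cite{FLH}, each part
has its own pair of posets, and in parts (2) and (3) the second poset decides
generically which stationary sets survive, so that its conditions must be
analyzed in detail. Here the surviving sets are chosen beforehand, in the
intermediate model. The second poset then just shoots one club, a single closure
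lemma serves for all four parts, and what remains is a pigeonhole argument in
each case. Our proofs of Theorems \ref{thm:square} and \ref{thm:sep} use only
textbook facts about stationary sets and forcing. We do not revisit the results
of \cite{FLH} on the strong reflection principle and indexed squares. Section
\ref{sec:Questions} records a question that remains.

\section{Implications}\label{sec:Implications}

In this section, $1<\kappa<\lambda$ and $S\subseteq\lambda$ is a stationary set,
which we may assume to consist of limit ordinals. Given a
$\square(\lambda,{<}\kappa)$-sequence $\vec\calC$, call the members of
$\bigcup_\alpha\calC_\alpha$ \emph{nodes}. Write $D\sqsubseteq C$, and say that
$C$ \emph{extends} $D$, if $C\cap\sup(D)=D$. Two incomparable nodes $D,D'$
\emph{split at} the ordinal $\min(D\mathbin{\triangle}D')$. This ordinal is
below the suprema of both, so any extensions of $D$ and $D'$ split at the same
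place.

\begin{lemma}\label{lem:count}
Let $\vec\calC$ be a $\square(\lambda,{<}\kappa)$-sequence and, for each
$\beta\in S$, let $\calA_\beta$ be a set of fewer than $\kappa$ nodes. Then
there is $\varepsilon<\lambda$ such that
\[
Z(D)=\{\beta\in S\mid\text{no member of $\calA_\beta$ extends $D$}\}
\]
is stationary for every node $D$ with $\sup(D)>\varepsilon$.
\end{lemma}

\begin{proof}
Let $P$ be the set of nodes $D$ for which $Z(D)$ is nonstationary. Intersecting
clubs, we see that
\begin{itemize}
\item[$(*)$] any fewer than $\lambda$ members of $P$ have extensions in a single
$\calA_\beta$.
\end{itemize}
The members of one $\calA_\beta$ split at fewer than $\max(\kappa,\omega)$
places. By $(*)$, so do the members of $P$. Let $\eta<\lambda$ be above all
these places, and consider the $D\in P$ with $\sup(D)>\eta$. By $(*)$ again,
they have fewer than $\kappa$ distinct intersections with $\eta$, and any two
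with the same intersection are comparable. So they form fewer than $\kappa$
chains. The union of each chain is bounded in $\lambda$, since otherwise it is a
thread. Hence $\bigcup P$ is bounded in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Suppose that $\vec\calC$ is a $\square(\lambda,{<}\kappa)$-sequence, and apply
the lemma with $\calA_\beta=\calC_\beta$. For limit $\alpha>\varepsilon$, let
row $\alpha$ list the sets $Z(D)\setminus\varepsilon$ for $D\in\calC_\alpha$.
Let the other rows consist of $S\setminus\varepsilon$. Take $\gamma$ and $F$ as
in $\sDSR({<}\kappa,S)$, so that $\gamma>\varepsilon$. Pick $C\in\calC_\gamma$
and $\alpha\in F\cap\lim(C)$ above $\varepsilon$. Then $Z(C\cap\alpha)$ reflects
at $\gamma$. But it contains no $\beta\in\lim(C)$ above $\alpha$, because
$C\cap\alpha\sqsubseteq C\cap\beta\in\calC_\beta$.
\end{proof}

The rest of this section is not needed for Theorems \ref{thm:square} and
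\ref{thm:sep}. Diagonal reflection served above only to find a level $\alpha$ at
which $C$ accumulates. If $C$ is replaced by the finitely many clubs met along a
walk, in the sense of Todor\v{c}evi\'{c} \cite{Todorcevic}, then the level can
be fixed in advance. The resulting theorem was known for \emph{full} square
sequences \cite[Thm.~2.18]{HLH}, but a square principle need not have a full
witness \cite{LRZ}.

\begin{theorem}\label{thm:refl}
If $\omega<\kappa<\lambda$ and $\refl({<}\kappa,S)$ holds for some stationary
$S\subseteq\lambda$, then $\square(\lambda,{<}\kappa)$ fails.
\end{theorem}

\begin{proof}
Suppose that $\vec\calC$ is a $\square(\lambda,{<}\kappa)$-sequence, and choose
$C_\eta\in\calC_\eta$ for each limit $\eta<\lambda$. For
$\omega\leq\alpha<\lambda$ and a node $C$, define a finite set of nodes
$w_\alpha(C)$ by recursion on $\sup(C)$. If $\sup(C)\leq\alpha$, let
$w_\alpha(C)=\{C\}$. Otherwise, let $w_\alpha(C)=\{C\}\cup w_\alpha(C_\eta)$,
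where $\eta$ is the largest limit ordinal with $\eta\leq\min(C\setminus\alpha)$.

\begin{claim}
Let $\delta$ be a limit ordinal with $\omega<\delta\leq\sup(C)$. For all
sufficiently large $\alpha<\delta$, some member of $w_\alpha(C)$ extends a
member of $\calC_\delta$.
\end{claim}

\begin{proof}
We use induction on $\sup(C)$. If $C\cap\delta$ is unbounded in $\delta$, then
$C$ itself extends $C\cap\delta\in\calC_\delta$. If not, then
$C\setminus\alpha=C\setminus\delta\neq\emptyset$ for all large $\alpha<\delta$.
These $\alpha$ all yield the same $\eta$, and $\delta\leq\eta<\sup(C)$, so the
induction hypothesis applies to $C_\eta$.
\end{proof}

Let $\alpha_0=\omega$. Given $\alpha_n$, apply Lemma \ref{lem:count} to
$\calA_\beta=\bigcup_{C\in\calC_\beta}w_{\alpha_n}(C)$, obtaining
$\varepsilon_n$ and sets $Z_n(D)$, and choose
$\alpha_{n+1}>\alpha_n,\varepsilon_n$. Let $\delta=\sup_n\alpha_n$. The sets
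$Z_n(D)\setminus\delta$, for $n<\omega$ and $D\in\calC_\delta$, are stationary
and fewer than $\kappa$ in number, so they all reflect at some $\gamma>\delta$.

Pick $C\in\calC_\gamma$. By the claim, there are $n<\omega$ and
$D\in\calC_\delta$ such that a member of $w_{\alpha_n}(C)$ extends $D$. If
$\beta\in\lim(C)$ is above $\delta$, then $w_{\alpha_n}(C\cap\beta)$ is
$w_{\alpha_n}(C)$ with $C$ replaced by $C\cap\beta$, so it too contains an
extension of $D$. Thus $Z_n(D)$ misses a tail of $\lim(C)$, a contradiction.
\end{proof}

Together with two known results, this answers \cite[Question 6.2]{FLH}.

\begin{corollary}
If $1<\kappa<\lambda$ and $\uDSR({<}\kappa,S)$ holds for some stationary
$S\subseteq\lambda$, then $\square(\lambda,{<}\kappa)$ fails.
\end{corollary}

\begin{proof}
For $\kappa>\omega$, use Theorem \ref{thm:refl}. For $2<\kappa\leq\omega$, use
\cite[Thm.~2.8]{HLH}, by which $\square(\lambda,{<}\omega)$ refutes $\refl(2,S)$
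for every stationary $S$. For $\kappa=2$, Rinot \cite{Rinot} showed that
$\square(\lambda,{<}2)$ yields a partition of any stationary $S$ into $\lambda$
stationary sets, no two of which reflect at a common point. Such a partition
refutes $\uDSR(1,S)$.
\end{proof}

\section{Separations}\label{sec:Separations}

From now on, $\lambda=\lambda^{<\lambda}\geq\aleph_2$ and $S=S^\lambda_\omega$.
We will color $S$ generically, in such a way that only a small set of colors
reflects at any one point. Each separation comes from a choice of the meaning of
``small''.

\subsection{Forcing preliminaries}

Fix a nonempty set $\calK$ of functions
$K:\lambda\to\mathcal{P}(\lambda\setminus\{0\})$. One may think of $K(\eta)$ as
the set of colors that $\eta$ forbids. The following poset is modeled on those
of \cite[\S3.3]{FLH}.

\begin{definition}
Let $\gamma\leq\lambda$ have uncountable cofinality. A set $X\subseteq\lambda$
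is \emph{small at $\gamma$} if there are $K\in\calK$ and a club
$c\subseteq\gamma$ such that $X\cap K(\eta)=\emptyset$ for all $\eta\in c$. For
a partial function $p$ from $S$ to $\lambda$ and
$\gamma\in S^\lambda_{>\omega}$, let
\[
\tr(p,\gamma)=\{\alpha\mid p^{-1}\{\alpha\}\text{ reflects at }\gamma\}.
\]
The poset $\bb{P}$ consists of the regressive functions
$p:S\cap\delta\to\lambda$, for $\delta<\lambda$, such that $\tr(p,\gamma)$ is
small at $\gamma$ for all $\gamma\in S^\lambda_{>\omega}$. It is ordered by
reverse inclusion.
\end{definition}

Subsets of $\{0\}$ are small everywhere, so a condition can be lengthened
arbitrarily by adding zeros. The generic object is therefore a regressive
function $f:S\to\lambda$. Let $S_\alpha=f^{-1}\{\alpha\}$. The next lemma shows
that every $S_\alpha$ meets every club of the extension.

\begin{lemma}\label{lem:extend}
Let $p\in\bb{P}$, let $\alpha,\zeta<\lambda$, and let $\dot E$ be a name for a
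closed unbounded subset of $\lambda$. There are $\delta\in S\setminus\zeta$ and
$q\leq p$ such that $\dom(q)=S\cap(\delta+1)$, $q(\delta)=\alpha$ and
$q\Vdash\delta\in\dot E$.
\end{lemma}

\begin{proof}
Choose $p\geq p_0\geq p_1\geq\cdots$ and
$\max(\alpha,\zeta)<\delta_0<\delta_1<\cdots$ such that
$\dom(p_n)=S\cap\delta_n$ and $p_{n+1}$ forces an ordinal of
$(\delta_n,\delta_{n+1})$ into $\dot E$. Let $\delta=\sup_n\delta_n$ and
$q=\bigcup_np_n\cup\{(\delta,\alpha)\}$. Then $q$ is a condition, since
$\tr(q,\gamma)$ equals some $\tr(p_n,\gamma)$ for $\gamma<\delta$ and is empty
for $\gamma>\delta$.
\end{proof}

For $B,E\subseteq\lambda$ in the extension, let $\bb{T}(B,E)$ consist of the
closed bounded sets $c\in V$ with $c\subseteq E$ and $f[c\cap S]\subseteq B$,
ordered by end-extension.

\begin{lemma}\label{lem:closed}
Let $K\in\calK$. Suppose it is forced that $0\in\dot B\subseteq\lambda$, that
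$\dot E$ is closed and unbounded in $\lambda$, and that
$\dot B\cap K(\eta)=\emptyset$ for all $\eta\in\dot E$. Then
$\bb{P}*\bb{T}(\dot B,\dot E)$ has a dense $\lambda$-directed closed subset of
size $\lambda$.
\end{lemma}

\begin{proof}
Let $\bb{U}$ consist of the conditions $(p,\check c)$ with $c\neq\emptyset$ and
$\dom(p)=S\cap(\max(c)+1)$. To see that $\bb{U}$ is dense, decide the second
coordinate of a given condition to be $c$, and apply Lemma \ref{lem:extend} with
$\alpha=0$ and $\zeta$ above $c$. Then $q$ and $c\cup\{\delta\}$ form an
extension in $\bb{U}$. Clearly $|\bb{U}|=\lambda$.

Compatible members of $\bb{U}$ are comparable, so it suffices to find a lower
bound for a strictly decreasing sequence
$\langle(p_\xi,\check c_\xi)\mid\xi<\rho\rangle$ in $\bb{U}$ of limit length
$\rho<\lambda$. Let $p=\bigcup_\xi p_\xi$, $c=\bigcup_\xi c_\xi$ and
$\delta=\sup(c)$. To see that $p\in\bb{P}$, we need only check that
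$\tr(p,\delta)$ is small at $\delta$ when $\cf(\delta)>\omega$. Let
$\alpha\in\tr(p,\delta)$ and $\eta\in c$. Since $c$ is club in $\delta$, there
is $\eta'\in c\cap S$ with $p(\eta')=\alpha$. If $\eta,\eta'\in c_\xi$, then
$p_\xi$ forces both $\alpha\in\dot B$ and $\eta\in\dot E$. Hence
$\alpha\notin K(\eta)$, and so $K$ and $c$ witness smallness.

Now $p$ forces $\delta\in\dot E$. Add the pair $(\delta,0)$ to $p$ if
$\delta\in S$, and add $\delta$ to $c$. This gives a lower bound in $\bb{U}$.
\end{proof}

The lemma always applies to $B=\{0\}$ and $E=\lambda$. So $\bb{P}$ adds no
sequences of ordinals of length less than $\lambda$ and, having size $\lambda$,
it preserves cofinalities. Let $G$ be $\bb{P}$-generic over $V$. In $V[G]$, each
$S_\alpha$ is stationary, and $\tr(f,\gamma)$ is a subset of $\gamma$ that is
small at $\gamma$, for every $\gamma\in S^\lambda_{>\omega}$.

Fix also an extension $V_0$ of $V[G]$ by $\bb{T}(\{0\},\lambda)$. This model,
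and clause (3) below, will be used only in the proof of Theorem
\ref{thm:sep}(3).

\begin{lemma}\label{lem:preserve}
Suppose that, in $V[G]$, $B$ is small at $\lambda$ and $0\in B$. Then there is
an extension $W$ of $V[G]$ with the following properties.
\begin{enumerate}
\item $W$ is an extension of $V$ by a $\lambda$-directed closed poset of size
$\lambda$.
\item Every $T\subseteq f^{-1}[B]$ that is stationary in $V[G]$ is stationary in
$W$.
\item Every subset of $\lambda$ that lies in $V[G]$ and is stationary in $V_0$
is stationary in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ and $E$ witness that $B$ is small. Let $H$ be generic over $V_0$ for
$\bb{T}=\bb{T}(B,E)$, and let $W=V[G][H]$. Some $p\in G$ forces the hypotheses
of Lemma \ref{lem:closed} for names of $B$ and $E$. Letting these names denote
$\{0\}$ and $\lambda$ when $p$ is not in the generic filter, we obtain (1).

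Clause (2) is the usual argument for club shooting (cf.\ \cite{BHK}). In $V[G]$,
let $c\in\bb{T}$ and let $\dot C$ be a name for a club. Take an elementary
submodel $M$ of a large $H_\theta$ with $\bb{T},c,\dot C\in M$ and
$\delta=M\cap\lambda\in T\cap E$. Conditions can be lengthened arbitrarily by
points of $S_0\cap E$, and $\cf(\delta)=\omega$. So there are
$c\geq c_0\geq c_1\geq\cdots$ in $M$ whose maxima converge to $\delta$ and which
force cofinally many ordinals below $\delta$ into $\dot C$. Then
$\bigcup_nc_n\cup\{\delta\}$ is a condition forcing $\delta\in\dot C\cap T$.

For (3), the model $V_0$ has no new bounded subsets of $\lambda$, and it
contains a club $C_0$ such that $f$ is $0$ on $C_0\cap S$. In $V_0$, the
conditions with maximum in $C_0\cap E$ therefore form a dense $\lambda$-closed
subset of $\bb{T}$. Thus stationary subsets of $\lambda$ in $V_0$ remain
stationary in $V_0[H]$, which includes $W$.
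\end{proof}

\subsection{Separation results}

In every case the desired model is $V[G]$, for a suitable $\calK$. We begin with
three remarks that apply to all choices of $\calK$.

First, since $f$ is regressive, every stationary $T\subseteq S$ in $V[G]$ has
stationary intersection with some $S_\alpha$. Choose such an $\alpha$ and call
it the \emph{color} of $T$. For a given matrix
$\langle T_{\alpha,i}\mid\alpha<\lambda,\ i<j_\alpha\rangle$, let $B_\alpha$ be
the set of colors of the sets in row $\alpha$, so that $|B_\alpha|<\kappa$.

Second, let $B$ and $W$ be as in Lemma \ref{lem:preserve}. Sets whose color lies
in $B$ are stationary in $W$, and the unstarred form of our hypothesis holds
there. As $W$ and $V[G]$ have the same bounded subsets of $\lambda$, any
witnesses $\gamma$ and $F$ found in $W$ are also witnesses in $V[G]$.

The third remark is a device from \cite{FLH}. Suppose that
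\begin{itemize}
\item[$(\dagger)$] $R\subseteq\lambda$ is stationary in $W$, and
$B_\alpha\subseteq B$ for all $\alpha\in R$.
\end{itemize}
In $W$, empty the rows with index outside $R$, and then add $R$ to every row. If
$\gamma$ and a club $F$ witness $\DSR$ for the new matrix, then $R$ reflects at
$\gamma$, so $\gamma$ and $F\cap R$ witness $\sDSR$ for the original one. The
hypotheses of parts (3) and (4) leave room for one more set in each row. For
these parts it therefore suffices to arrange $(\dagger)$, with
$R\subseteq S\cup\Sigma$ and $R\subseteq S$, respectively.

\begin{proof}[Proof of Theorem \ref{thm:sep}(1)]
Let $\calK=\{K\}$, where $K(\eta)=\lambda\setminus(\eta+1)$. A subset of
$\gamma$ is small at $\gamma$ exactly if it is bounded in $\gamma$, so
$\langle S_\alpha\mid\alpha<\lambda\rangle$ refutes $\uDSR(1,S)$. Given fewer
than $\kappa$ stationary subsets of $S$, let $B$ consist of $0$ and their
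colors. Then $B$ is bounded in $\lambda$, and we apply $\refl({<}\kappa,S)$ in
$W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}(2)]
Let $\calK=\{K\}$, where $K(\eta)=\{\eta\}\setminus\{0\}$. Now small means
nonstationary, so $\langle S_\alpha\mid\alpha<\lambda\rangle$ refutes
$\sDSR(1,S)$. Fix a matrix in $V[G]$, whose rows we may assume to be nonempty.
We use a weak form of the $\Delta$-system lemma.

\begin{claim}
There are $\varepsilon<\lambda$ and $g:\lambda\to\lambda$ such that
$g(\zeta)\geq\zeta$ and $B_{g(\zeta)}\cap(\varepsilon,\zeta]=\emptyset$ for all
$\zeta<\lambda$.
\end{claim}

\begin{proof}
Otherwise, for each $\varepsilon$ there is $\zeta$ such that
$(\varepsilon,\zeta]$ meets $B_\alpha$ for all $\alpha\geq\zeta$. Choose
$\kappa$ pairwise disjoint intervals of this kind, and $\alpha<\lambda$ above
all of them. Then $|B_\alpha|\geq\kappa$, a contradiction.
\end{proof}

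Let $B=\{0\}\cup\bigcup_{\zeta<\lambda}B_{g(\zeta)}$, and let $E$ be the club of
those $\eta>\varepsilon$ such that $\{g(\zeta)\}\cup B_{g(\zeta)}\subseteq\eta$
for all $\zeta<\eta$. If $\eta\in E$, then $\eta\notin B_{g(\zeta)}$ for every
$\zeta$, by the definition of $E$ if $\zeta<\eta$ and by the claim if
$\zeta\geq\eta$. So $B$ is small at $\lambda$. In $W$, apply
$\uDSR({<}\kappa,S)$ to the matrix whose row $\zeta$ consists of the sets
$T_{g(\zeta),i}\cap E$, obtaining $\gamma$ and $F$. Then $\gamma\in E$, so
$g[F]$ is an unbounded subset of $\gamma$, and it is the required witness for
the original matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}(4)]
Let $\calK$ consist of the constant functions with values $\{\xi\}$, for
$0<\xi\leq\kappa$. Each $\tr(f,\gamma)$ omits one of these $\xi$, so
$\langle S_\xi\mid0<\xi\leq\kappa\rangle$ refutes $\refl(\kappa,S)$. Given a
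matrix, each $B_\alpha$ also omits such a $\xi$. As $\kappa<\lambda$, one $\xi$
works for all $\alpha$ in a stationary set $R\subseteq S_0$. Then
$B=\lambda\setminus\{\xi\}$ is small at $\lambda$, and $(\dagger)$ holds by
Lemma \ref{lem:preserve}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}(3)]
Suppose first that $\kappa>\omega$. Let $\calK=\{K\}$, where
$K(\eta)=\{\eta\}\cap S$. A set is small at $\gamma$ exactly if its intersection
with $S$ is nonstationary in $\gamma$. Such a set contains no club of $\gamma$,
so $\langle S_\alpha\mid\alpha<\lambda\rangle$ refutes $\DSR(1,S)$.

Fix a matrix in $V[G]$. For $\alpha\in\Sigma$, the set $B_\alpha\cap\alpha$ is
bounded in $\alpha$. Moreover, $\Sigma$ is stationary in $V_0$, which is a
$\lambda$-closed extension of $V$. By Fodor's lemma in $V_0$, there is
$\varepsilon<\lambda$ such that
\[
R=\{\alpha\in\Sigma\mid B_\alpha\cap\alpha\subseteq\varepsilon\}
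\]
is stationary in $V_0$. Note that $R\in V[G]$, and let
$B=\{0\}\cup\bigcup_{\alpha\in R}B_\alpha$. Club many $\eta>\varepsilon$ satisfy
$B_\alpha\subseteq\eta$ for all $\alpha<\eta$. If such an $\eta$ lies in $S$,
then $\eta\notin R$, and $\eta\notin B_\alpha$ for all $\alpha\in R$ above
$\eta$, so $\eta\notin B$. Hence $B$ is small at $\lambda$, and $(\dagger)$
holds by Lemma \ref{lem:preserve}(3).

Now suppose that $\kappa=\omega$. Let $\calK$ consist of the constant functions
with values $\omega\setminus n$, for $0<n<\omega$. Small then means having
finite intersection with $\omega$. Given a matrix, the sets $B_\alpha$ are
finite, so there are $n>0$ and a stationary $R\subseteq S_0$ such that
$B=\lambda\setminus(\omega\setminus n)$ includes $B_\alpha$ for all
$\alpha\in R$. Again $(\dagger)$ holds by Lemma \ref{lem:preserve}(2).

To refute $\DSR(1,S)$ in this case, we shift the colors, an idea taken from
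\cite[Lemma 2.5]{FLH}. Let $T_\alpha=S_{n+1}$ if $\alpha\in S_n$ with
$n<\omega$, and let $T_\alpha=S_0$ for all other $\alpha$. Suppose that $\gamma$
and a club $F$ witness $\DSR$ for this sequence. Then $S_n$ reflects at $\gamma$
for some $n<\omega$. Whenever $S_n$ does so, it meets $F$, and so $S_{n+1}$ does
too. Thus $\tr(f,\gamma)\cap\omega$ is infinite, a contradiction.
\end{proof}

\section{Questions}\label{sec:Questions}

For uncountable $\kappa$, the set $\Sigma$ in Theorem \ref{thm:sep}(3) was used
to bound $B_\alpha\cap\alpha$ and to keep $R$ disjoint from $S$. No reflecting
$\Sigma\subseteq S^\lambda_{\geq\kappa}$ exists when $\lambda=\kappa^+$, so our
argument, like the original one, leaves open \cite[Question 6.3]{FLH}, which
concerns that case. A positive answer to the following would settle it.

\begin{question}
Does Theorem \ref{thm:sep}(3) hold for uncountable $\kappa$ under the hypothesis
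$\DSR^*({<}\kappa,S^\lambda_\omega)$ alone?
\end{question}

\end{document}
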